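\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bM}{\bar{M}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
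\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Semistable sheaves on Enriques and hyperelliptic surfaces]
{Singularities and Kodaira dimension of moduli schemes of semistable sheaves on Enriques and hyperelliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60; Secondary 14B05, 14D20, 14J28}

\begin{abstract}
Let $\bM$ be the projective moduli scheme of semistable sheaves with fixed positive rank and Chern classes on an Enriques or hyperelliptic surface. The polarization is arbitrary and no coprimality is assumed. If $\bM$ contains a stable sheaf and has expected dimension at least two, then it is normal and Gorenstein, with canonical singularities and Kodaira dimension zero, except in three numerical cases. In each of these the statement can fail. For a general polarization the singularities are terminal.
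\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Enriques or hyperelliptic surface, let $d\in\{2,3,4,6\}$ be the order of $K_X$, and let $H$ be any ample divisor. Fix $(r,c_1,c_2)\in\ZZ_{>0}\times\NS(X)\times\ZZ$. We write $\bM(H)$ for the projective moduli scheme of Gieseker semistable sheaves with these invariants, and $M(H)$ for the open subscheme of stable sheaves. The expected dimension is $\Delta+1$, where
\[
\Delta=2rc_2-(r-1)c_1^2-r^2\chi(\cO_X).
\]
We call $H$ \emph{general} if, for each semistable sheaf $E$ with these invariants, the numerical classes of the stable factors of $E$ are proportional to that of $E$. This holds outside a locally finite set of walls.

Yamada \cite{Ya} proved that $M(H)$ is l.c.i.\ with canonical singularities if $\Delta\ge 3d$. She deduced that its Kodaira dimension is zero under a coprimality condition, which forces $M(H)=\bM(H)$. We extend this to the whole of $\bM(H)$, in the optimal range of $\Delta$.

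\begin{thm}\label{thm:main}
Assume that
\begin{equation}\label{eq:range}
\Delta>0\qquad\text{and}\qquad (d,\Delta)\notin\{(2,2),\ (2,4),\ (3,2)\}.
\end{equation}
\begin{enumerate}
\item Suppose that $M(H)\neq\emptyset$, or that $X$ is hyperelliptic, or that $H$ is general. Then the scheme $\bM(H)$ is normal and Gorenstein of pure dimension $\Delta+1$, its singularities are canonical, and its canonical bundle is torsion.
\item If $H$ is general, then the singularities of $\bM(H)$ are terminal.
\item For every $H$, the scheme $M(H)$ is l.c.i.\ with terminal singularities.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $H$ be arbitrary.
\begin{enumerate}
\item If \eqref{eq:range} holds, then every irreducible component of $M(H)$ has Kodaira dimension zero.
\item If $\Delta\ge5$, then the normalization of every irreducible component of $\bM(H)_{\rm red}$ has Gorenstein canonical singularities, torsion canonical bundle and Kodaira dimension zero, whether or not stable sheaves exist.
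\end{enumerate}
\end{cor}

None of the hypotheses of Theorem \ref{thm:main}(1) can be dropped.

\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item For each of the three pairs excluded in \eqref{eq:range}, there is an example in which $M(H)$ is not normal and has a component of Kodaira dimension $-\infty$. Components of Kodaira dimension $-\infty$ also occur with $\Delta=0$.
\item On every polarized Enriques surface there are invariants, with $\Delta$ arbitrarily large, for which $M(H)$ is empty and $\bM(H)$ is not normal.
\end{enumerate}
\end{prop}

What is new here concerns strictly semistable sheaves. The stable locus has been studied thoroughly since \cite{Ya}. On an Enriques surface it is terminal and l.c.i.\ apart from two cases, with $\Delta=2$ and $\Delta=4$, where Nuer and Yoshioka found non-normal uniruled moduli spaces; see \cite[Thm.~8.2]{N1} and \cite[\S13]{NY}. On a hyperelliptic surface, Nuer \cite{N2} proved that the projective moduli space is terminal with torsion canonical bundle when the Mukai vector is primitive, the stability condition is generic and $\Delta\ge3d$. He also examined smaller values of $\Delta$. We therefore make no claim of novelty for Theorem \ref{thm:main}(3), which is a by-product of the proof. The recent paper \cite{Pi} also works with primitive vectors.

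For a divisible Mukai vector, strictly semistable sheaves cannot in general be removed by changing $H$, and the Kodaira dimension of $M(H)$ depends on the singularities along them. The closest earlier result that we know is due to Yoshioka \cite[\S1]{Yo}. It says that, on an Enriques surface with general $H$, the stack of semistable sheaves is normal outside the two cases above. Normality does not determine the Kodaira dimension. Parts (1) and (2) of Theorem \ref{thm:main} supply the discrepancies, and part (1) also allows $H$ to lie on walls.

The proof has two steps. We first perturb the stability as Matsuki and Wentworth \cite{MW} do, and show that the resulting open subset of the Quot scheme is terminal. Its singularities are quadratic by the formality theorem of Bandiera, Manetti and Meazzini \cite{BMM}. We count their jets in the way that Budur \cite{Bu} and Vernet \cite{Ve} did for quiver moment maps. The dimension estimate needed for this refines counts of Crawley-Boevey \cite{CB} and Yoshioka \cite{Yo}, and takes account of the twist by $K_X$. We then return to $H$ by applying Teleman's quantization theorem \cite{Te} to a Koszul complex; compare the derived quantization theorem of Halpern-Leistner \cite{Ha2}. The required inequality of weights comes from the Hodge index theorem.

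\begin{notation}
We put $K=K_X$. The canonical cover $\pi:\tX\to X$ is a K3 or abelian surface, and its Galois group $\Gamma$ is cyclic of order $d$. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$. On $X$ and on $\tX$ we put $\langle E,F\rangle=-\chi(E,F)$. This is a symmetric form on numerical classes, and Serre duality on $X$ gives $\ext^2(E,F)=\hom(F,E(K))$. The integer $\langle E,E\rangle$ is even unless the surface is Enriques and $E$ has odd rank.

We denote by $v$ the numerical class given by $(r,c_1,c_2)$, so that $\Delta=\langle v,v\rangle$. Let $\bM=\bM(v)$ be the moduli scheme of all semistable sheaves of class $v$. It contains $\bM(H)$ as an open and closed subscheme, so it suffices to prove our results for $\bM$.
\end{notation}

\section{Proof of Theorem}

Throughout this section $\Delta>0$. We first fix the terms and collect what we need about singularities.

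\begin{defn}
Let $V$ be a normal variety with $K_V$ $\QQ$-Cartier, and write $K_Y=\phi^*K_V+\sum a(F)F$ for a resolution $\phi:Y\to V$ with exceptional divisors $F$. Then $V$ is \emph{canonical} if all $a(F)\ge0$, and \emph{terminal} if all $a(F)>0$. The \emph{Kodaira dimension} of a variety is that of a smooth projective birational model. It is zero for a projective canonical variety with torsion canonical class.
\end{defn}

We write $J_lV$ for the scheme of $l$-jets $\Spec\CC[t]/(t^{l+1})\to V$, and $(J_lV)_x$ for its fibre over $x\in V$.

\begin{fact}\label{fact:sing}
\begin{enumerate}
\item[(a)] A normal l.c.i.\ variety $V$ is terminal if and only if $J_lV$ is normal for all $l$ \cite[Thm.~1.3]{EM}.
\item[(b)] A normal variety with $K_V$ Cartier is canonical if and only if it has rational singularities \cite[Cor.~5.24]{KM}. It is then Gorenstein.
\item[(c)] A good quotient of a variety with rational singularities by a reductive group has rational singularities \cite{Bo}.
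\end{enumerate}
\end{fact}

Let $\cA$ be the abelian category of semistable sheaves with the same reduced Hilbert polynomial as $v$. Let $p:Q\to\bM$ be the usual presentation of $\bM$ as a good quotient by $GL_N$ of an open subscheme of a Quot scheme \cite[\S4.3]{HL}. Denote the universal quotient by $\cE$ and the projection along $X$ by $\pr$, and put $D=\Delta+N^2$. If $y\in Q$ represents $E$, then
\begin{equation}\label{eq:tangent}
\dim T_yQ=D+\ext^2(E,E),\qquad \dim_yQ\ge D,
\end{equation}
and $Q$ is l.c.i.\ at $y$ if $\dim_yQ=D$ \cite[Prop.~2.2.8]{HL}.

Put $\xi(F)=rc_1(F)-r(F)c_1$. As $F$ runs over the subobjects in $\cA$ of semistable sheaves of class $v$, the divisors $\xi(F)$ lie in finitely many numerical classes \cite[Thm.~4.C.3]{HL}. Choose a divisor $\beta$ which is orthogonal to none of the nonzero ones, and put $\theta(F)=\xi(F)\cdot\beta$.

\begin{defn}
A sheaf $E\in\cA$ is \emph{$\theta$-semistable} if $\theta(E)=0$ and $\theta(F)\le0$ for all subobjects $F\subset E$ in $\cA$. These sheaves form an abelian category $\cA^\theta$ of finite length, which is preserved by $\otimes K$. Its simple objects are called \emph{$\theta$-stable}. We write $\gr E$ for the direct sum of the $\theta$-stable factors of $E$, and put
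\[
m(E)=\ext^2(\gr E,\gr E)\ \ge\ \ext^2(E,E).
\]
\end{defn}

By the choice of $\beta$, the $\theta$-stable factors of a $\theta$-semistable sheaf of class $v$ have classes in $\QQ_{>0}v$. A stable sheaf of class $v$ is $\theta$-stable. Let $Q^\theta\subset Q$ be the $\theta$-semistable locus.

\begin{lem}\label{lem:GIT}
There is a $PGL_N$-linearized line bundle $\Theta$ on $Q$ whose GIT (semi)stable points, relative to the affine morphism $p$, are exactly the points representing $\theta$-(semi)stable sheaves.
\end{lem}

\begin{proof}
Let $u=r[\cO_X(\beta)]-r[\cO_X]-(c_1\cdot\beta+r\beta^2/2)[\cO_x]$, where $x$ is a point. Then $\chi(F\otimes u)=\theta(F)$. Since $\theta(v)=0$, scalars act trivially on $\det R\pr_*(\cE\otimes u)$.

By \cite[Lem.~4.4.3]{HL}, a one-parameter subgroup under which a point $E$ has a limit in $Q$ gives a filtration $(E_{\le a})_{a\in\ZZ}$ of $E$ in $\cA$, and the limit is the associated graded sheaf. Every filtration in $\cA$ arises in this way. Up to a fixed sign, the weight of our line bundle at the limit is $\sum_a\theta(E_{\le a})$. By the Hilbert--Mumford criterion, this line bundle or its inverse has the required property.
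\end{proof}

We thus have a good quotient $\bM^\theta=Q^\theta\git GL_N$ and a projective morphism
\[
f:\bM^\theta\longrightarrow\bM.
\]
This is an isomorphism over $M(H)$, and it is an isomorphism everywhere if $H$ is general. The quotient map is a principal $PGL_N$-bundle over the $\theta$-stable locus. Let $Q^\circ\subset Q^\theta$ and $M^\circ\subset\bM^\theta$ be the smooth open subsets of $\theta$-stable sheaves with $E\not\cong E(K)$.

\begin{lem}\label{lem:cone}
Suppose that $y_0\in Q^\theta$ represents a sheaf $E\cong\gr E$, and put $m=m(E)$. Then the analytic germ $(Q^\theta,y_0)$ is isomorphic to the germ at $0$ of a subscheme $Z\subset\CC^{D+m}$ defined by $m$ quadratic forms.
\end{lem}

\begin{proof}
It is enough to show that the DG Lie algebra $R\Hom(E,E)$ is formal. Indeed, the semiuniversal deformation space of $E$ is then defined in $\Ext^1(E,E)$ by the equation $x\circ x=0$. The completion of $Q$ at $y_0$ is formally smooth over it, and we conclude by \eqref{eq:tangent} and Artin approximation.

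For polystable $E$, formality is \cite[Thm.~1.1]{BMM}. Our $E$ need not be polystable, so we check that the argument of that paper applies. The algebra $R=\End(\pi^*E)=\bigoplus_{j\bmod d}\Hom(E,E(jK))$ is semisimple. In fact its radical is $\Gamma$-invariant, hence graded, and for every nonzero $\phi:E\to E(jK)$ there is a $\psi$ such that $\psi\phi$ is a nonzero idempotent.

Resolving $\pi^*E$ twice by evaluation maps gives a finite locally free resolution on which $R$ and $\Gamma$ act. Let $(\mathfrak L,\partial)$ be the Dolbeault DG Lie algebra of its endomorphisms. The trace and the holomorphic two-form of $\tX$ give an invariant pairing of degree $-2$ on $\mathfrak L$, nondegenerate on cohomology. By \cite[Thm.~1.2]{BMM}, such an algebra is formal if it has a splitting $\mathsf H\oplus\partial\mathsf K\oplus\mathsf K$, with $\mathsf H$ representing cohomology, such that $\mathsf H^{<0}=0$, $\mathsf H^0$ is a Lie subalgebra, and $\mathsf H^i,\mathsf K^i$ are $\mathsf H^0$-modules for $i>0$. Since $\mathfrak L$ is a complex of bimodules over the semisimple algebra $R\subset\mathfrak L^0$, it has such a splitting with $\mathsf H^0=R$.

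Finally, $R\Hom(E,E)$ is represented by $\mathfrak L^\Gamma$, which is a direct summand of $\mathfrak L$ as an $\mathfrak L^\Gamma$-module. A subalgebra of a formal DG Lie algebra with this property is formal \cite[Thm.~3.4]{Ma}.
\end{proof}

The main estimate is the following.

\begin{prop}\label{prop:codim}
Let $B\subset Q^\theta$ be an irreducible closed $GL_N$-invariant subset, and let $E$ be the sheaf at a general point of $B$. Put $c=D-\dim B$ and $m=m(E)$.
\begin{enumerate}
\item[(a)] We have $c\ge m$.
\item[(b)] If \eqref{eq:range} holds and $B\cap Q^\circ=\emptyset$, then either $c\ge m+2$, or $c=m+1$ and $\ext^2(E,E)<m$. In particular $c\ge2$.
\end{enumerate}
\end{prop}

We postpone the proof to the end of the section. By (a) and \eqref{eq:tangent}, $Q^\theta$ is l.c.i.\ of pure dimension $D$ and generically smooth, hence reduced. Under \eqref{eq:range}, part (b) shows that $Q^\theta\setminus Q^\circ$ has codimension at least two, so $Q^\theta$ is normal.

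\begin{lem}\label{lem:jets}
If \eqref{eq:range} holds, then $Q^\theta$ is terminal.
\end{lem}

\begin{proof}
We prove by induction on $l$ that
\begin{equation}\label{eq:jets}
\dim\bigl(J_lQ^\theta|_{\Sing Q^\theta}\bigr)\le(l+1)D-2.
\end{equation}
Since $Q^\theta$ is l.c.i., a count of equations shows that every component of $J_lQ^\theta$ has dimension at least $(l+1)D$. Hence \eqref{eq:jets} implies that the jets at smooth points are dense, and that $J_lQ^\theta$ is l.c.i.\ and smooth in codimension one. The lemma then follows from Fact \ref{fact:sing}(a).

We already know the case $l=0$, so let $l\ge1$. Let $y\in Q^\theta$ represent $E$, and put $m=m(E)$. We claim that
\begin{equation}\label{eq:fibre}
\dim(J_lQ^\theta)_y\le lD+m,\quad\text{with strict inequality if }\ext^2(E,E)<m.
\end{equation}
The closure of the orbit of $y$ contains a point $y_0$ representing $\gr E$. Take $Z$ as in Lemma \ref{lem:cone}. After moving $y$ in its orbit, we may assume that it corresponds to a point $x\in Z$.

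Because $Z$ is a cone, each of its germs is a germ of $Q^\theta$. So $Z$ is normal and connected of dimension $D$. By induction $J_{l-2}Z$ is irreducible of dimension $(l-1)D$, where $J_{-1}Z$ means a point. Since the equations of $Z$ are quadratic forms, division of a jet by $t$ gives
\[
(J_lZ)_0\cong J_{l-2}Z\times\CC^{D+m}.
\]
This is irreducible of dimension $lD+m$, which proves the claim if $x=0$.

If $x\ne0$, consider the linear subspace $T=T_xZ\subset\CC^{D+m}$ and the closed set
\[
Y=\{x_0+x_1t+\dots+x_lt^l\in J_lZ\mid x_0\in\CC x,\ x_1\in T\}.
\]
For $s\neq0$ we have $T_{sx}Z=T$, so the fibre of $Y$ over $sx$ is $(J_lZ)_{sx}\cong(J_lZ)_x$. Rescaling $t$ contracts each fibre of $Y\to\CC x$ to the constant jet. Hence the fibre dimension is upper semicontinuous on $\CC x$, and
\[
\dim(J_lZ)_x\le\dim Y_0\le\dim(J_lZ)_0=lD+m.
\]
If $\ext^2(E,E)<m$, then $T$ is a proper subspace by \eqref{eq:tangent}. The ideal of $Z$ is radical and contains no nonzero linear form, so there is a point $x_1\in Z\setminus T$. The jet $x_1t$ lies in $(J_lZ)_0$ but not in $Y_0$. By irreducibility the second inequality is then strict. This proves \eqref{eq:fibre}.

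Now take a component of the set in \eqref{eq:jets}, and let $B$ be the closure of its image in $Q^\theta$. This is invariant because $GL_N$ is connected. The component has dimension at most $D-c+\dim(J_lQ^\theta)_y$ for general $y\in B$. In both alternatives of Proposition \ref{prop:codim}(b), this is at most $(l+1)D-2$ by \eqref{eq:fibre}.
\end{proof}

Next consider the linearized line bundle $\det R\pr_*R\mathcal{H}om(\cE,\cE)$ on $Q$. At a polystable sheaf $\bigoplus E_i\otimes V_i$, the stabilizer $\prod GL(V_i)$ acts on its fibre by the character
\[
\prod_{i,j}\det(V_i^\vee\otimes V_j)^{\chi(E_i,E_j)}.
\]
This is trivial, since $\chi$ is symmetric. By Kempf's descent lemma (\cite[Thm.~4.2.15]{HL}, \cite[Thm.~10.3]{Al}) the line bundle descends to a line bundle $L$ on $\bM$.

\begin{lem}\label{lem:Mtheta}
If \eqref{eq:range} holds, then $\bM^\theta$ is normal, Gorenstein and canonical, of pure dimension $\Delta+1$. Its canonical bundle is $f^*L$, and this is torsion.
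\end{lem}

\begin{proof}
By Lemma \ref{lem:jets} and Fact \ref{fact:sing}, $\bM^\theta$ is normal with rational singularities. The complement of $M^\circ$ has codimension at least two, because the preimage in $Q^\theta$ of a divisor contains a divisor. On $M^\circ$, which has dimension $\Delta+1$, the relative $\Ext^0$, $\Ext^1$ and $\Ext^2$ of $\cE$ with itself descend to $\cO$, the tangent bundle and $0$. So $f^*L$ is the canonical sheaf on $M^\circ$, and hence on $\bM^\theta$. Fact \ref{fact:sing}(b) now applies.

Let $\mathcal F$ be a quasi-universal family of similitude $e$ on $M^\circ\times X$. The determinant of $R\pr_*R\mathcal Hom(\mathcal F,\mathcal F)$ is $f^*L^{\otimes e^2}$. By Grothendieck--Riemann--Roch, its class in $\Pic(M^\circ)_\QQ$ is the push-forward of the part of codimension three of $\ch(\mathcal F)^\vee\ch(\mathcal F)\operatorname{td}(X)$. Neither $\ch(\mathcal F)^\vee\ch(\mathcal F)$ nor $\operatorname{td}(X)$ has terms of odd codimension, so this class vanishes. Thus $f^*L$ is torsion on $M^\circ$, and by normality on $\bM^\theta$.
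\end{proof}

\begin{lem}\label{lem:terminal}
If \eqref{eq:range} holds and $H$ is general, then $\bM$ is terminal.
\end{lem}

\begin{proof}
Here $Q=Q^\theta$ and $\bM=\bM^\theta$. Let $F$ be an exceptional prime divisor on a resolution $Y\to\bM$, and let $R$ be the strict henselization of $\cO_{Y,F}$. The fraction field of $R$ has trivial Brauer group. Hence the generic point of $\Spec R$ lifts to the $PGL_N$-bundle $Q^\circ\to M^\circ$, and carries a stable sheaf. By Langton's theorem \cite[Thm.~2.B.1]{HL}, this sheaf extends to a flat family of semistable sheaves over $R$ itself. So $\Spec R\to\bM$ lifts to $Q$.

Spreading out, we obtain an \'etale morphism $Y'\to Y$, a prime divisor $F'\subset Y'$ over $F$, and a morphism $s:Y'\to Q$ over $\bM$. The morphism
\[
\Phi:Y'\times PGL_N\longrightarrow Q,\qquad (y,g)\longmapsto g\cdot s(y)
\]
is generically \'etale.

Let $\omega$ generate $K_{\bM}$ near the generic point of the image of $F$, and let $\eta$ be a bi-invariant volume form on $PGL_N$. The form $\tilde\omega=p^*\omega\wedge\eta$ generates $K_Q$ on the corresponding part of $Q^\circ$. It does so across $Q\setminus Q^\circ$ as well, since that set has codimension at least two. Its pull-back $\Phi^*\tilde\omega=\omega\wedge\eta$ has order $a(F)$ along $F'\times PGL_N$.

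The valuation of this divisor restricts, on the function field of the relevant component of $Q$, to $e\cdot\operatorname{ord}_{F''}$. Here $e\ge1$ and $F''$ is a divisor over $Q$. The centre of $F''$ lies in the preimage of the image of $F$, so it has codimension at least two. Thus $a(F'')\ge1$ by Lemma \ref{lem:jets}. The ramification formula gives $a(F)+1=e\,(a(F'')+1)\ge2$.
\end{proof}

We now pass from $\bM^\theta$ to $\bM$ for arbitrary $H$.

\begin{defn}
The class $v$ is \emph{numerically connected} if $\langle A,B\rangle>0$ for all nonzero $A,B\in\cA$ whose classes add up to $v$.
\end{defn}

The next lemma is an analogue of Ramanujam's connectedness lemma for nef and big divisors.

\begin{lem}\label{lem:connected}
The class $v$ is numerically connected in each of the following cases:
\begin{enumerate}
\item[(a)] $\langle v,S\rangle\ge0$ for every stable $S\in\cA$ of rank less than $r$;
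\item[(b)] there is a stable sheaf of class $v$;
\item[(c)] $X$ is hyperelliptic, or $H$ is general.
\end{enumerate}
\end{lem}

\begin{proof}
If $E$ is stable of class $v$ and $S$ is as in (a), then $\Hom(E,S)=\Hom(S,E(K))=0$. So (b) implies (a).

Let $a,b$ be the classes of $A,B$, and suppose that $\langle a,b\rangle\le0$. In case (a) we get $\langle a,a\rangle=\langle v,a\rangle-\langle a,b\rangle\ge0$, and likewise $\langle b,b\rangle\ge0$. In case (c) these two inequalities hold by Bogomolov's inequality or by proportionality, respectively. The class $z=r(B)a-r(A)b$ has rank zero and $c_1(z)\cdot H=0$. By the Hodge index theorem,
\[
0\ge c_1(z)^2=r(B)^2\langle a,a\rangle+r(A)^2\langle b,b\rangle-2r(A)r(B)\langle a,b\rangle.
\]
All three terms on the right are nonnegative, so they vanish. This gives $\Delta=0$, a contradiction.
\end{proof}

For a representation $V$ of a group $G$ and a one-parameter subgroup $\lambda$, let $\nu_\lambda(V)$ be the sum of the absolute values of the negative weights of $\lambda$ on $V$, counted with multiplicity. We use the following case of the quantization theorem.

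\begin{fact}[{\cite{Te}, \cite[Thm.~3.29]{Ha1}}]\label{fact:Teleman}
Let $W$ and $V$ be representations of a connected reductive group $G$ with Lie algebra $\mathfrak g$. Let $W^{ss}$ be the semistable locus for a character $\vartheta$. Suppose that, for every $\lambda$ with $\vartheta\circ\lambda$ nontrivial, the integer $\nu_\lambda(W)-\nu_\lambda(\mathfrak g)$ is positive and greater than every weight of $\lambda$ on $V$. Then restriction gives isomorphisms
\[
H^i(W,V\otimes\cO)^G\cong H^i(W^{ss},V\otimes\cO)^G\qquad(i\ge0).
\]
\end{fact}

When $\lambda$ defines a Kempf--Ness stratum, $\nu_\lambda(W)-\nu_\lambda(\mathfrak g)$ is the weight of the determinant of its conormal bundle. This is the number that appears in the references.

\begin{lem}\label{lem:push}
If $v$ is numerically connected, then $f_*\cO_{\bM^\theta}=\cO_{\bM}$ and $R^if_*\cO_{\bM^\theta}=0$ for $i>0$.
\end{lem}

\begin{proof}
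Let $y\in Q$ represent a polystable sheaf $E$, and put
\[
G=\Aut E,\qquad W=\Ext^1(E,E),\qquad U=\Ext^2(E,E).
\]
Luna's theorem \cite{Lu} gives an affine $G$-invariant slice $S\ni y$ with $T_yS=W$, such that $S\git G\to\bM$ is \'etale and $GL_N\times^GS=Q\times_{\bM}S\git G$. Below we freely shrink to saturated affine neighbourhoods of the fixed point $y$. In particular, we may assume that $\Theta|_S$ is the trivial bundle twisted by a character $\vartheta$ of $G$, which is trivial on scalars. By Lemma \ref{lem:GIT} and flat base change, $S\cap Q^\theta$ is the $\vartheta$-semistable locus $S^{ss}$, and it suffices to prove
\begin{equation}\label{eq:local}
H^0(S^{ss},\cO)^G=H^0(S,\cO)^G,\qquad H^i(S^{ss},\cO)^G=0\quad(i>0).
\end{equation}

As $G$ is reductive, $S$ embeds equivariantly as a closed subscheme of a smooth affine $G$-variety $W'$ with $T_yW'=W$. By Luna's fundamental lemma we may assume that $W'=W\times_{W\git G}W'\git G$, with $W'\git G$ \'etale over $W\git G$. Let $I$ and $\mathfrak m$ be the ideals of $S$ and $y$ in $W'$. The family on $S$ is semiuniversal at $y$, so its obstruction class gives a surjection $U^\vee\to I/\mathfrak mI$. This is equivariant by naturality. Lift it equivariantly to $U^\vee\to I$. After shrinking, the image generates $I$. Let $\mathcal K$ be the resulting Koszul complex, with $\bigwedge^jU^\vee\otimes\cO_{W'}$ in degree $-j$.

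A one-parameter subgroup $\lambda$ of $G$ gives a weight decomposition $E=\bigoplus E_a$ in $\cA$, and acts on $\Ext^i(E_a,E_b)$ with weight $b-a$. Therefore
\[
\nu_\lambda(W)-\nu_\lambda(\mathfrak g)-\nu_\lambda(U)
=\sum_{a>b}(a-b)\langle E_a,E_b\rangle
=\sum_{t\in\ZZ}\langle E_{>t},E_{\le t}\rangle .
\]
If $\lambda$ is not scalar, this is positive by numerical connectedness. Every weight of $\lambda$ on $\bigwedge^jU^\vee$ is at most $\nu_\lambda(U)$. Hence Fact \ref{fact:Teleman} applies to every $V=\bigwedge^jU^\vee$. Its conclusion passes from $W$ to $W'$ by flat base change, and we obtain
\[
\mathbb H^i(W',\mathcal K)^G\cong\mathbb H^i(W'^{ss},\mathcal K)^G.
\]
Since $W'$ is affine, the left side is $H^0(S,\cO)^G$ for $i=0$ and is zero for $i>0$. Since $Q^\theta$ has pure dimension $D$, the scheme $S^{ss}=S\cap W'^{ss}$ has pure dimension $\Delta+\dim G=\dim W-\dim U$. So $\mathcal K$ resolves $\cO_{S^{ss}}$ on $W'^{ss}$, and the right side is $H^i(S^{ss},\cO)^G$. This proves \eqref{eq:local}.
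\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) is Lemma \ref{lem:terminal}. Part (3) follows from Lemma \ref{lem:jets}, because an open subset of the l.c.i.\ scheme $Q^\theta$ is a principal bundle over $M(H)$.

In the situation of (1), Lemmas \ref{lem:connected} and \ref{lem:push} apply. Since $\bM^\theta$ is normal and $f_*\cO=\cO$, the scheme $\bM$ is normal, and $f$ is surjective with connected fibres. Let $P$ be a general fibre over a component of $\bM$, and put $e=\dim P$. By Lemma \ref{lem:Mtheta}, $P$ is Gorenstein with dualizing sheaf $f^*L|_P\cong\cO_P$. Thus $H^e(P,\cO_P)\neq0$, so $R^ef_*\cO\ne0$, and therefore $e=0$.

It follows that $f$ is birational on each component. Pushing forward $K_{\bM^\theta}=f^*L$, we find that $K_{\bM}=L$ is Cartier and that $f$ is crepant. Hence $\bM$ is canonical, and it is Gorenstein by Fact \ref{fact:sing}(b). Finally, $L$ is torsion because $f^*L$ is torsion and $f_*\cO=\cO$.
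\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) holds because each component of $M(H)$ is open in a component of $\bM(H)$.

For (2) we use induction on $r$. If $v$ is numerically connected, as it is when $r=1$, the preceding proof applies. Otherwise Lemma \ref{lem:connected}(a) gives a stable $S\in\cA$ of rank less than $r$ whose class $s$ satisfies $\langle v,s\rangle<0$. Every polystable $E$ of class $v$ then has $\chi(S,E)>0$, so it has $S$ or $S(K)$ as a direct summand. Hence $\bM(v)$ is covered by the images of the two finite injective morphisms
\[
\bM(v-s)\longrightarrow\bM(v),\qquad E'\mapsto E'\oplus S,\quad E'\mapsto E'\oplus S(K).
\]
So each component of $\bM(v)_{\rm red}$ has the same normalization as some component of $\bM(v-s)_{\rm red}$. Stability of $S$ gives $\langle s,s\rangle\ge-2$, whence $\langle v-s,v-s\rangle\ge\Delta\ge5$. The induction hypothesis applies to $v-s$.
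\end{proof}

It remains to prove Proposition \ref{prop:codim}. We need one more lemma, which sharpens the count of obstructed stable sheaves in \cite{Ya} by the same method.

\begin{lem}\label{lem:fixed}
Fix a class of positive rank and of square $q>0$, and consider the $\theta$-stable sheaves $F$ of this class with $F\cong F(K)$. If there are any, then $q$ is even and they depend on at most $q$ parameters. They depend on at most $q-2$ parameters unless $(d,q)$ is $(2,2)$, $(2,4)$ or $(3,2)$.
\end{lem}

\begin{proof}
Since $F$ is simple, an isomorphism $F\cong F(K)$ can be scaled so that its $d$-th power is the identity. It then makes $F$ a $\pi_*\cO_{\tX}$-module, so $F=\pi_*\tF$ with $\tF$ simple. The rank of $F$ is divisible by $d$, so $q$ is even. The integer $w=\langle\tF,\tF\rangle$ is also even, and $\tF$ depends on at most $\ext^1(\tF,\tF)=w+2$ parameters.

Put $\alpha=c_1(\tF)$. Adjunction and Riemann--Roch give
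\begin{equation}\label{eq:cover}
q=\sum_{g\in\Gamma}\langle g^*\tF,\tF\rangle=dw+\sum_{g\in\Gamma}b_g,
\qquad b_g=-\tfrac12(g^*\alpha-\alpha)^2.
\end{equation}
As $(g^*\alpha-\alpha)\cdot\pi^*H=0$, each $b_g$ is a nonnegative integer, which vanishes exactly when $g$ fixes $\alpha$. So $w\le q/d<q$, and $w+2\le q$ by parity.

Suppose that $w+2>q-2$, that is, $w=q-2$. Then $q\le 2d/(d-1)$. So either $d=2$ and $q\in\{2,4\}$, or $d\ge3$, $q=2$ and $w=0$. In the latter case exactly one or two elements of $\Gamma$ lie outside the stabilizer of $\alpha$. This is impossible for $d=6$. For $d=4$ it makes $g^*\alpha-\alpha$ an eigenvector of a generator $g$ with eigenvalue $-1$. But $g$ has eigenvalues $1,1,\pm\sqrt{-1}$ on $H^1(\tX,\CC)$, so $-1$ is not an eigenvalue on $H^2=\bigwedge^2H^1$. Hence $d=3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:codim}]
Group the $\theta$-stable factors of $E$ according to their orbits under $\otimes K$. Let $F_1,\dots,F_k$ represent these orbits, and let $n_i$ be the number of factors in the $i$-th orbit, counted with multiplicity. All the classes lie in $\QQ_{>0}v$, so the $\langle F_i,F_j\rangle$ are positive integers. Put
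\[
q_i=\langle F_i,F_i\rangle,\qquad P=\sum_{i<j}n_in_j\langle F_i,F_j\rangle,
\qquad\text{so that}\quad \Delta=\sum_in_i^2q_i+2P.
\]
Let $T_1,\dots,T_s$ be the successive quotients of the socle filtration of $E$ in $\cA^\theta$, with $T_1$ the socle. The sheaves $F_i$ determine the $T_a$ up to finitely many choices. All the discrete data here are constant on a dense open subset of $B$.

\smallskip\noindent\emph{Step 1: sheaves with given $T_1,\dots,T_s$.}
We count dimensions of stacks. For fixed $T_1$ and $E'=E/T_1$, the stack of extensions of $E'$ by $T_1$ has dimension
\begin{align*}
\ext^1(E',T_1)-\hom(E',T_1)&=\langle E',T_1\rangle+\hom(T_1,E'(K))\\
&=\langle E',T_1\rangle+\hom(T_1,T_2(K)).
\end{align*}
The last equality holds because $T_1$ is semisimple and $T_2(K)$ is the socle of $E'(K)$. The automorphisms of $T_1$ contribute $-\hom(T_1,T_1)$. By induction on $s$, the sheaves with the given socle quotients form a locus of dimension at most $\sum_{a<b}\langle T_a,T_b\rangle-\rho$, where
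\[
\rho=\sum_{a=1}^s\hom(T_a,T_a)-\sum_{a=1}^{s-1}\hom(T_a,T_{a+1}(K)).
\]
Let $e_a$ be the vector of multiplicities of the $\theta$-stable sheaves in $T_a(aK)$, and put $e_0=e_{s+1}=0$. Then
\[
\rho=\sum_a|e_a|^2-\sum_ae_a\cdot e_{a+1}=\tfrac12\sum_{a=0}^s|e_a-e_{a+1}|^2 .
\]
Each coordinate which is nonzero for some $a$ contributes at least $1$. Hence $\rho\ge k$. Moreover, if $\rho=1$, then $|e_1|=1$, so the socle of $E$ is $\theta$-stable.

\smallskip\noindent\emph{Step 2: varying the factors.}
Positivity of the pairings gives $\sum_{a<b}\langle T_a,T_b\rangle\le\frac12(\Delta-\sum n_iq_i)$. If $F_i\not\cong F_i(K)$, then $F_i$ depends on $\sigma_i=q_i+1$ parameters. If $F_i\cong F_i(K)$, let $\sigma_i\le q_i$ be the bound of Lemma \ref{lem:fixed}. Step 1 gives
\[
\Delta-c=\dim B-N^2\le\sum_i\sigma_i+\tfrac12\Bigl(\Delta-\sum_in_iq_i\Bigr)-\rho .
\]
Write $m=\hom(\gr E,(\gr E)(K))=\sum m_i$, where $m_i$ is the contribution of the $i$-th orbit. The inequality becomes
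\begin{equation}\label{eq:main}
c-m\ge P+(\rho-k)+\sum_i\gamma_i,\qquad
\gamma_i=\binom{n_i+1}{2}q_i+1-\sigma_i-m_i .
\end{equation}

We estimate $\gamma_i$, dropping the index. Suppose that $F\not\cong F(K)$, and let $a_j$ be the multiplicities along the orbit, indexed cyclically. The orbit contributes $\sum a_ja_{j+1}\le\lfloor n^2/2\rfloor$ to $m$. So $\gamma\ge\bigl(\binom{n+1}2-1\bigr)q-\lfloor n^2/2\rfloor$, which gives
\begin{equation}\label{eq:free}
\gamma\ge\lceil n/2\rceil-1,\qquad\text{and}\qquad\gamma\ge2\ \text{ if }n\ge2\text{ and }q\ge2.
\end{equation}
If $F\cong F(K)$, the orbit contributes $n^2$ to $m$, and $q\ge2$. So
\begin{equation}\label{eq:fix}
\gamma=\Bigl(\binom{n+1}2-1\Bigr)q+1-n^2+(q-\sigma)\ge n-1+(q-\sigma).
\end{equation}
All terms on the right of \eqref{eq:main} are therefore nonnegative, which proves (a).

\smallskip\noindent\emph{Step 3: proof of (b).}
Suppose that $k\ge2$. If $P=1$, then $k=2$, $n_1=n_2=1$ and $q_1q_2=\langle F_1,F_2\rangle^2=1$. Since $q_1$ is odd, $X$ is Enriques, and $(d,\Delta)=(2,4)$, which is excluded. So $c-m\ge P\ge2$.

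Suppose that $k=1$, so that $\Delta=n^2q$. If $n=1$, then $E\cong E(K)$ because $B\cap Q^\circ=\emptyset$. Lemma \ref{lem:fixed} gives $\sigma=q-2$, and $c-m\ge2$ by \eqref{eq:fix}. If $n\ge2$, $q\ge2$ and $F\not\cong F(K)$, then $c-m\ge2$ by \eqref{eq:free}. Two cases remain.
\begin{enumerate}
\item[(i)] $F\cong F(K)$ and $n\ge2$. Then $m=n^2$.
\item[(ii)] $q=1$ and $n\geq2$. Then $d=2$, and $n\ge3$ by \eqref{eq:range}. We have $m=2a_0a_1$ with $a_0+a_1=n$. We may assume that $a_0,a_1>0$, since otherwise $\gamma\ge5$.
\end{enumerate}
In both cases $\gamma\ge1$, and the multiplicity of each $\theta$-stable sheaf in $\gr E$ is less than $m$. If $c-m=1$, then $\rho=1$ by \eqref{eq:main}, so the socle $T_1(K)$ of $E(K)$ is $\theta$-stable. Apply $\Hom(-,E(K))$ to a composition series of $E$. It follows that $\ext^2(E,E)=\hom(E,E(K))$ is at most the multiplicity of $T_1(K)$ in $\gr E$, which is less than $m$.
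\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}

(1) We give hyperelliptic examples for all three pairs. For Enriques examples see \cite[\S13]{NY}. Consider the following data.
\begin{itemize}
\item For $d=2$: an elliptic curve $A$, a point $t$ of order two, the quotient map $\phi:A\to A'=A/\langle t\rangle$, and $\zeta=-1$.
\item For $d=3$: a primitive cube root of unity $\zeta$, the curve $A=A'=\CC/\ZZ[\zeta]$, the map $\phi=\mathrm{id}$, and a point $t\neq0$ with $\zeta t=t$.
\end{itemize}
In both cases $g(x,y)=(x+t,\phi(x)+\zeta y)$ generates a free action of $\ZZ/d$ on $\tX=A\times A'$, and multiplies the two-form by $\zeta$. The quotient $X$ is hyperelliptic with canonical cover $\tX$.

Let $C=A\times\{0\}$. Then $C\cdot gC=C\cdot g^{-1}C=\deg\phi$. By \eqref{eq:cover}, the sheaf $\tF=\cO(C)$ has $w=0$, and $\pi_*\tF$ has $\Delta=2$. For $d=2$, the ideal sheaf $\tF$ of a point has $w=2$ and gives $\Delta=4$.

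In each of these three cases, $\tF$ moves in a family of dimension $w+2=\Delta$. Its $\Gamma$-conjugates are pairwise non-isomorphic sheaves of rank one with the same Hilbert polynomial. So their direct sum is polystable, and it has no nonzero proper $\Gamma$-invariant subsheaf with the same reduced Hilbert polynomial. Hence $E=\pi_*\tF$ is stable for every $H$. The map $\tF\mapsto E$ is finite-to-one, and $\ext^1(E,E)=\Delta+2$. By Proposition \ref{prop:codim}(a), $M(H)$ has pure dimension $\Delta+1$. It is thus singular along a divisor, and is not normal.

A strictly $\theta$-semistable sheaf of class $v$ would have a factor of class $sv$ with $0<s\le1/2$. Its square would lie in $(0,1]$, which is impossible for an even form. So $\bM^\theta$ consists of $\theta$-stable sheaves, and it is projective, reduced, l.c.i.\ and generically unobstructed. The dual of $(\tau_{\ge1}R\pr_*R\mathcal Hom(\cE,\cE))[1]$ is therefore locally a two-term free resolution of the cotangent sheaf. It follows that the dualizing sheaf of $\bM^\theta$ is $f^*L$.

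Every morphism from a smooth projective curve to $\bM^\theta$ comes from a family of sheaves, by Tsen's theorem. The Riemann--Roch computation in Lemma \ref{lem:Mtheta} then shows that $f^*L$ is numerically trivial. Let $Y$ be the normalization of a component of $\bM^\theta$ containing the singular divisor found above. Then $-K_Y$ is numerically equivalent to the conductor, which is a nonzero effective divisor. So $Y$, and the corresponding component of $M(H)$, have Kodaira dimension $-\infty$.

For $\Delta=0$, take any hyperelliptic surface and the sheaves $E=\pi_*P$ with $P\in\Pic^0(\tX)$ general. They are stable with $\ext^1(E,E)=2$, so they are dense in a component birational to $\Pic^0(\tX)/\Gamma$. The group $\Gamma$ acts faithfully on this abelian surface and fixes a curve pointwise. Hence the quotient has Kodaira dimension $-\infty$.

\smallskip
(2) Let $X$ be an Enriques surface. Choose a divisor $\delta$ with $\delta\cdot H=0$ and $\delta^2=-2n\le-4$. The integer $n$ can be taken arbitrarily large. Put $S=\cO_X(\delta)$ and $k=2n-1$, and let $I$ be the ideal sheaf of $n$ points. Then $S$ and $I$ have the same Hilbert polynomial, and
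\[
\langle S,S\rangle=-1,\qquad\langle I,I\rangle=\langle I,S\rangle=k.
\]
Let $v_j$ be the class of $I\oplus S^{\oplus j}$. We have
\[
\langle v_j,S\rangle=k-j,\qquad\langle v_j,v_j\rangle=k^2+k-(k-j)^2.
\]
Two stable sheaves in $\cA$ have nonnegative pairing unless they agree up to $\otimes K$. So $v_{k-1}$ and $v_k$ satisfy Lemma \ref{lem:connected}(a). By the proof of Theorem \ref{thm:main}, the nonempty schemes $\bM(v_{k-1})$ and $\bM(v_k)$ have pure dimensions $k^2+k$ and $k^2+k+1$.

Take $v=v_{k+1}$, so that $\Delta=k^2+k-1$ and $\langle v,S\rangle=-1$. As in the proof of Corollary \ref{cor:main}, every polystable sheaf of class $v$ has $S$ or $S(K)$ as a summand. So there are no stable sheaves, and $\bM(v)$ is the union of two closed subsets, each a bijective image of $\bM(v_k)$. Their intersection consists of the sheaves with both summands, and is a bijective image of $\bM(v_{k-1})$. It is nonempty and has smaller dimension. Thus two distinct irreducible components of $\bM(v)$ meet, and $\bM(v)$ is not normal. \qed

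\end{document}
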